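# Gaussian fluctuations in the equipartition principle: a short proof by flipping one row

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cipolloni, Erdős, Henheik and Kolupaiev proved that, in a bulk eigenstate of a sum of independent Wigner matrices, the energy of each summand has Gaussian fluctuations. We give a short proof by integration by parts. Its only random matrix inputs are the standard upper bounds on the resolvent entries and the norm of a single Wigner matrix. The one borderline error term is odd under a sign change of one row and column, and is therefore small. The proof covers every eigenvector, including those at the edge, and gives an explicit rate.

## 1. Introduction

Let $\mathcal H$ be the real vector space of $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrices. Write $\|\xi\|_r=(\mathbb E|\xi|^r)^{1/r}$. A *Wigner matrix* is a random $W\in\mathcal H$ such that:

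- the entries $W_{ab}$, $a\le b$, are independent and centred;
- $\|\sqrt N\,W_{ab}\|_r\le C_r$ for all $r$, with constants independent of $N,a,b$;
- for $a<b$ we have $\mathbb E|W_{ab}|^2=1/N$, and also $\mathbb EW_{ab}^2=0$ if $\beta=2$.

Fix $k$ and a nonzero $p\in\mathbb R^k$. Let $W_1,\dots,W_k$ be independent Wigner matrices with the same $\beta$. Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $\sum_lp_lW_l$, with orthonormal eigenvectors $u_1,\dots,u_N$. For an index $i$, put

$$
X_l=\sqrt{\frac{\beta N}{2}}\left(p_l\,u_i^*W_lu_i-\frac{p_l^2}{\|p\|^2}\lambda_i\right),\qquad
\Sigma_{lm}=p_l^2\delta_{lm}-\frac{p_l^2p_m^2}{\|p\|^2}.
$$

### Previous results

Bao, Erdős and Schnelli [1] proved the equipartition principle: $|X_l|\le N^\varepsilon$ with very high probability. They also observed that $X_l$ is exactly Gaussian for GUE summands.

Cipolloni, Erdős, Henheik and Kolupaiev [6, Theorem 2.2 and Corollary 2.3] proved the central limit theorem. For identically distributed entries and bulk indices $i\in[\kappa N,(1-\kappa)N]$, they showed that $(X_l)_l$ converges to $\mathcal N(0,\Sigma)$ in moments, with error $O(N^{-c(n)})$ for moments of order $n$.

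Their proof conditions on all summands but one, which produces a deformed Wigner matrix. It then uses the matrix Dyson equation, multi-resolvent local laws, eigenstate thermalisation, the eigenvector moment flow [5, 7], and Green function comparison.

I know of no other proof. The recent approach of Benigni and Lopatto [3] to eigenvector universality is also dynamical, and concerns projections on deterministic vectors. Bourgade and Huang [4] avoid dynamics, but their results concern eigenvalue statistics.

### What is new

Call $M=(H,V)$ a *Wigner pair* if $H$ and $V$ are Wigner matrices, the pairs $(H_{ab},V_{ab})$, $a\le b$, are independent, and

$$
\mathbb E\,V_{ab}H_{ab}=\mathbb E\,V_{ab}\overline{H_{ab}}=0\qquad(a<b).
$$

The two matrices need not be independent. In particular, $V$ may be a function of $H$. Let $Z$ be a standard real Gaussian.

**Theorem 1.** *Let $(H,V)$ be a Wigner pair and let $1\le i\le N$. Let $u_i$ be any measurably chosen unit eigenvector for the $i$-th eigenvalue of $H$, and put $X=\sqrt{\beta N/2}\;u_i^*Vu_i$. For every $n\in\mathbb N$ and $\varepsilon>0$,*

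$$
\sup_x\big|\mathbb P(X\le x)-\mathbb P(Z\le x)\big|+\big|\mathbb EX^n-\mathbb EZ^n\big|+\big|\mathbb E|X|^n-\mathbb E|Z|^n\big|\le CN^{-1/24+\varepsilon},
$$

*where $C$ depends only on $n$, $\varepsilon$ and the constants $C_r$.*

**Corollary 2.** *Uniformly in $1\le i\le N$, the same bound holds for $X_l/\sqrt{\Sigma_{ll}}$ whenever $\Sigma_{ll}\ne0$. Every mixed moment of $(X_1,\dots,X_k)$ equals that of $\mathcal N(0,\Sigma)$ up to $O(N^{-1/24+\varepsilon})$.*

*Proof.* If $\omega\in\mathbb R^k$ is nonzero and orthogonal to $p$, then

$$
\Big(\|p\|^{-1}\sum_mp_mW_m,\ \ \|\omega\|^{-1}\sum_m\omega_mW_m\Big)
$$

is a Wigner pair. Define $\omega^{(l)}_m=p_l\delta_{lm}-p_l^2p_m/\|p\|^2$. These vectors are orthogonal to $p$, their Gram matrix is $\Sigma$, and

$$
X_l=\sqrt{\beta N/2}\;u_i^*\Big(\sum_m\omega^{(l)}_mW_m\Big)u_i .
$$

Theorem 1 therefore applies to each linear combination $\sum_l t_lX_l$, divided by $(t^{\mathsf T}\Sigma t)^{1/2}$. If this number is zero, the combination vanishes identically. Mixed moments follow by polarisation. ∎

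Corollary 2 contains the main theorem of [6] and its multivariate corollary. It also removes the bulk restriction and the assumption of identical distribution, and its exponent does not depend on the order of the moment. The exponent is not optimised. The results of [6] on deformed Wigner matrices are neither used nor reproved.

### The idea

We integrate by parts in $\mathbb E[X\mathrm e^{\mathrm itX}]$, using that $X$ is linear in $V$. Since $V$ is uncorrelated with $H$, the second-moment terms do not differentiate the eigenvector. They give the differential equation of the Gaussian characteristic function.

The third-moment terms have total size about one, so they require a cancellation. Each of them changes sign when a suitable row and column of $(H,V)$ change sign. This operation affects only $N-1$ independent pairs of entries and preserves their first two moments. It therefore changes expectations by only about $N\cdot N^{-3/2}$, which supplies the cancellation.

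Several ingredients are borrowed:

- The uncorrelated matrix $V$ and its second-order cancellation come from [1]. Lemma 4 includes a short proof of the equipartition bound in our setting.
- Deriving a differential equation for the characteristic function by such an expansion is standard; see [10].
- The gap estimate follows an argument of Nguyen, Tao and Vu [11].
- Controlling eigenvalue derivatives after cutting off small gaps follows Tao and Vu [13].
- Parity cancellations are familiar in edge comparison arguments; see the iterated expansions of "unmatched" terms in [12]. Here one Lindeberg replacement along a row gives the cancellation for an individual eigenvector anywhere in the spectrum.

## 2. Preliminaries

We may assume that $N$ is large. For deterministic $\Lambda>0$, write $\xi\prec\Lambda$, or $\xi=O_\prec(\Lambda)$, if

$$
\|\xi\|_r\le C_{r,\varepsilon}N^\varepsilon\Lambda\qquad\text{for all }r\ge1,\ \varepsilon>0 .
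$$

All such bounds are uniform in indices, in parameters not declared fixed, and over Wigner pairs with given constants $C_r$. The relation respects sums, products of boundedly many factors, and maxima over polynomially many variables.

An event is *overwhelming* if its complement has probability $O(N^{-D})$ for every $D$. If $\xi\prec1$, then $\{|\xi|\le N^\varepsilon\}$ is overwhelming.

### Results used without proof

**(A) Resolvent and norm bounds.** Let $H$ be a Wigner matrix and $G(z)=(H-z)^{-1}$. Fix $\tau\in(0,1/4)$. Uniformly in $z$ with $|\operatorname{Re}z|\le4$ and $\operatorname{Im}z=N^{-1+\tau}$, the event

$$
\max_{x,y}|G_{xy}(z)|\le2,\qquad \|H\|\le3
$$

is overwhelming. The first bound is immediate from the local semicircle law [2, Theorem 2.6]. The second is classical and is also contained in [2]; see also [8]. Uniformity over Wigner matrices follows by considering a worst-case sequence of laws.

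**(B) The Berry–Esseen theorem** [9, Chapter XVI]. Let $\xi_b$ be independent centred real variables with total variance $s^2$. The Kolmogorov distance between $s^{-1}\sum_b\xi_b$ and $Z$ is at most $Cs^{-3}\sum_b\mathbb E|\xi_b|^3$.

**(C) Esseen's inequality** [9, Chapter XVI]. For every $L>0$, the Kolmogorov distance between a law with characteristic function $\psi$ and the law of $Z$ is at most

$$
C\int_{-L}^L\frac{|\psi(t)-\mathrm e^{-t^2/2}|}{|t|}\,dt+\frac CL .
$$

### Coordinates and Taylor's formula

A *site* is an unordered pair $e=\{a,b\}$, where $a=b$ is allowed. Let $E_{ab}$ be the matrix units. To a diagonal site attach $E_{aa}$. To a site with $a<b$ attach $(E_{ab}+E_{ba})/\sqrt2$ and, if $\beta=2$, also $\mathrm i(E_{ab}-E_{ba})/\sqrt2$.

These matrices form an orthonormal basis $(B_\alpha)$ of $\mathcal H$ for the trace inner product. Each has at most two nonzero entries. Write

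$$
H=\sum_\alpha h_\alpha B_\alpha,\qquad V=\sum_\alpha v_\alpha B_\alpha,\qquad \sigma^2=\frac2{\beta N}.
$$

For $\alpha,\gamma$ at the same off-diagonal site of a Wigner pair,

$$
\mathbb Ev_\alpha v_\gamma=\sigma^2\delta_{\alpha\gamma},\qquad \mathbb Ev_\alpha h_\gamma=0. \tag{1}
$$

Given a site $e$, let $w=(w_j)$ list the at most four coordinates $h_\alpha,v_\alpha$ at $e$, and put $\partial_j=\partial/\partial w_j$. Let $M^{e,s}$ be $M$ with $w$ replaced by $sw$. For a smooth $F:\mathcal H^2\to\mathbb C$, define

$$
[F]_{e,n}=\sup_{|s|\le1}\big\|(\nabla_w^nF)(M^{e,s})\big\|_q .
$$

Here $q>1$ is any fixed exponent. We take $q=2$ unless stated otherwise. Functions with no displayed argument are evaluated at $M$.

**Lemma 3.** *Let $M$ be a Wigner pair, let $\alpha$ be at the site $e$, and suppose that $[F]_{e,n}<\infty$ for $0\le n\le3$. Then*

$$
\mathbb EF(M)-\mathbb EF(M^{e,-1})=O(N^{-3/2}[F]_{e,3}), \tag{2}
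$$

$$
\mathbb E[v_\alpha F]=O(N^{-1}[F]_{e,1}). \tag{3}
$$

*If $e$ is off-diagonal, then also*

$$
\mathbb E[v_\alpha F]=\sigma^2\,\mathbb E\frac{\partial F}{\partial v_\alpha}+O(N^{-3/2}[F]_{e,2}), \tag{4}
$$

$$
\mathbb E[v_\alpha F]=\sigma^2\,\mathbb E\frac{\partial F}{\partial v_\alpha}+\frac12\sum_{j,j'}\mathbb E[v_\alpha w_jw_{j'}]\,\mathbb E[\partial_j\partial_{j'}F]+O(N^{-2}[F]_{e,3}). \tag{5}
$$

*Proof.* Expand $F$ in $w$ about $M^{e,0}$, which is independent of $w$. The remainder after degree $n-1$ is at most

$$
C|w|^n\int_{-1}^1|(\nabla_w^nF)(M^{e,s})|\,ds .
$$

By Hölder's inequality, its expectation is $O(N^{-n/2}[F]_{e,n})$. Multiplying the remainder by $v_\alpha$ gains a further $N^{-1/2}$.

Since $w$ and $-w$ have the same first two moments, $n=3$ gives (2). By $\mathbb Ew=0$ and (1), the choices $n=1,2,3$ give (3), (4) and (5), except that the derivatives on the right are evaluated at $M^{e,0}$.

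To move them to $M$, apply the same expansion to the derivatives. The expectation of $\partial F/\partial v_\alpha$ changes by $O(N^{-1/2}[F]_{e,2})$. Because $\mathbb Ew=0$, this change is also $O(N^{-1}[F]_{e,3})$. The expectation of $\partial_j\partial_{j'}F$ changes by $O(N^{-1/2}[F]_{e,3})$. Their coefficients are $O(N^{-1})$ and $O(N^{-3/2})$ respectively, so these changes fit within the stated errors. ∎

## 3. Two a priori estimates

From now on, $\lambda_j$ and $u_j$ refer to $H$. For $M=(H,V)\in\mathcal H^2$, let $K=K(M)\ge1$ be the least number such that

$$
N|u(a)|^2\le K,\qquad \sqrt N\,|u^*V\tilde u|\le K,\qquad \sum_{m}\frac1{1+N|\lambda_m-\lambda_j|}\le K \tag{6}
$$

for all unit eigenvectors $u,\tilde u$ of $H$ and all indices $a,j$.

**Lemma 4.** *For a Wigner pair, $K(M^{e,s})\prec1$, uniformly in $e$ and $|s|\le1$.*

*Proof.* Fix a small $\tau>0$. Put $\eta=N^{-1+\tau}$ and

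$$
\mathcal Z=\{m/N+\mathrm i\eta:\ m\in\mathbb Z,\ |m|\le4N\}.
$$

In this proof a prime denotes evaluation at $M^{e,s}$. The matrices $\Delta=H'-H$ and $V'-V$ have at most two nonzero entries, each $O_\prec(N^{-1/2})$.

*Step 1: one resolvent.* Let $z\in\mathcal Z$. With overwhelming probability, (A) holds and the entries of $\Delta$ are at most $1/8$ in modulus. Then $\|H'\|\le4$, and $G'=G-G'\Delta G$ gives

$$
\max_{x,y}|G'_{xy}|\le2+\tfrac12\max_{x,y}|G'_{xy}| .
$$

Since $\|G'\|\le N$ always, we obtain $G'_{xy}\prec1$.

*Step 2: inserting $V$.* For $z_1,z_2\in\mathcal Z$, put $G_j=G(z_j)$ and $Y=N^{-1/2}G_1VG_2$. We claim that $Y'_{xy}\prec1$.

Summing entry by entry gives $Y_{xy}\prec N$. Suppose that $Y_{xy}\prec\Lambda$ uniformly in $x,y$, for some $1\le\Lambda\le N$. We will improve this to $Y_{xy}\prec\Lambda^{2/3}$.

The resolvent identity gives

$$
Y'=(I-G_1'\Delta)\,Y\,(I-\Delta G_2')+N^{-1/2}G_1'(V'-V)G_2',
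$$

and hence

$$
Y'_{xy}-Y_{xy}\prec N^{-1/2}\Lambda\le\Lambda^{2/3}. \tag{7}
$$

We also have

$$
\frac{\partial G_j}{\partial h_\alpha}=-G_jB_\alpha G_j,\qquad
\frac{\partial Y}{\partial h_\alpha}=-G_1B_\alpha Y-YB_\alpha G_2,\qquad
\frac{\partial Y}{\partial v_\alpha}=N^{-1/2}G_1B_\alpha G_2. \tag{8}
$$

Thus, at $M^{e,s}$, derivatives of any fixed order are $O_\prec(1)$ for entries of $G_j$, and $O_\prec(\Lambda)$ for entries of $Y$.

Fix an even $r\ge4$. Put $\xi=Y_{xy}$ and $T=\|\xi\|_r+\Lambda^{2/3}$. Then $T\prec\Lambda$, and $\|\xi'\|_r\prec T$ by (7). Write

$$
\mathbb E|\xi|^r=N^{-1/2}\sum_\alpha\mathbb E[v_\alpha A_\alpha],\qquad
A_\alpha=(G_1B_\alpha G_2)_{xy}\,\xi^{r/2-1}\,\overline\xi^{\,r/2}.
$$

Consider a derivative of $A_\alpha$ of order $n\le3$. For some $j\le n$, each of its terms consists of $r-1-j$ undifferentiated factors $\xi$ or $\overline\xi$, times a factor $O_\prec(\Lambda^j)$. Hölder's inequality with $q=r/(r-\frac12)$, together with $T\prec\Lambda$, gives

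$$
[A_\alpha]_{e,n}\prec\Lambda^nT^{r-1-n}.
$$

The last formula in (8) likewise gives $\mathbb E[\partial A_\alpha/\partial v_\alpha]\prec N^{-1/2}T^{r-2}$.

Apply (3) to the $N$ diagonal coordinates and (4) to the $O(N^2)$ others. We find

$$
\mathbb E|\xi|^r\prec N^{-1/2}\Lambda T^{r-2}+T^{r-2}+\Lambda^2T^{r-3}\prec\Lambda^2T^{r-3}.
$$

Also $(\Lambda^{2/3})^r\le\Lambda^2T^{r-3}$. Therefore $T^r\prec\Lambda^2T^{r-3}$, that is, $T\prec\Lambda^{2/3}$. Since $r$ is arbitrary, $Y_{xy}\prec\Lambda^{2/3}$.

Iteration gives $Y_{xy}\prec N^{(2/3)^m}$ for every fixed $m$, so $Y_{xy}\prec1$. The claim now follows from (7).

*Step 3: eigenvectors.* Suppose that $\|H'\|\le4$. Let $u,\tilde u$ be unit eigenvectors of $H'$, and choose $z_1,z_2\in\mathcal Z$ within $2\eta$ of their respective eigenvalues. The spectral theorem gives

$$
|u(a)|^2\le4\eta\operatorname{Im}G'_{aa}(z_1),
$$

$$
\sqrt N\,|u^*V'\tilde u|\le4\eta^2N\|Y'\|\le4N^{2\tau}\max_{x,y}|Y'_{xy}| .
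$$

Similarly, any interval of length $1/N$ contains at most $4\eta\max_{z\in\mathcal Z}\operatorname{Im}\operatorname{Tr}G'(z)$ eigenvalues. The sum in (6) is at most $C\log N$ times this quantity.

Steps 1 and 2 now give $K'\,\mathbf 1(\|H'\|\le4)\prec N^{2\tau}$. The complementary event contributes negligibly, since $K'\le N+\sqrt N\|V'\|\prec N$. As $\tau$ is arbitrary, $K'\prec1$. ∎

**Lemma 5.** *For a Wigner pair, $1\le j<N$ and $N^{-1/2}\le\delta\le1$,*

$$
\mathbb P\big(N(\lambda_{j+1}-\lambda_j)\le\delta\big)\prec\delta .
$$

*Proof.* Let $H^{(a)}$ be $H$ with row and column $a$ removed. Let $\mu_a$ be its $j$-th eigenvalue, with a unit eigenvector $y_a$ chosen as a function of $H^{(a)}$. Let $g_a$ be column $a$ of $H$ without its diagonal entry, and put $\zeta_a=\sqrt N\,y_a^*g_a$.

Lemma 4, applied to the rescaled minors of $H$ and $V$, gives $\|y_a\|_\infty\prec N^{-1/2}$. Conditionally on $H^{(a)}$, the variable $\zeta_a$ is a sum of independent centred terms. Its real or its imaginary part has variance at least $1/2$, and the third absolute moments of the terms sum to at most $C\|y_a\|_\infty$. By (B),

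$$
\mathbb P(|\zeta_a|\le2\delta)\le C\delta+C\,\mathbb E\|y_a\|_\infty\prec\delta .
$$

So $J=\#\{a:|\zeta_a|\le2\delta\}$ satisfies $\mathbb EJ\prec N\delta$.

Let $u=u_j$, and let $u^{(a)}$ be $u$ with coordinate $a$ removed. The eigenvalue equation gives $(H^{(a)}-\lambda_j)u^{(a)}=-u(a)g_a$. Multiply by $y_a^*$ and use the interlacing $\lambda_j\le\mu_a\le\lambda_{j+1}$ to get

$$
\sqrt N\,|u(a)|\,|\zeta_a|\le N(\lambda_{j+1}-\lambda_j).
$$

If the right side is at most $\delta$, then $|u(a)|^2\le1/(4N)$ whenever $|\zeta_a|>2\delta$. Summing over $a$ gives $1\le\frac14+KJ/N$. The probability in question is therefore at most

$$
\mathbb P(K>N^\varepsilon)+\mathbb P\big(J\ge\tfrac34N^{1-\varepsilon}\big)\prec N^\varepsilon\delta
$$

for every $\varepsilon>0$. ∎

## 4. Cutting off small gaps

Let $i$ be the index in Theorem 1. Put $L=N^{1/24}$ and $d_j=N|\lambda_j-\lambda_i|$. If $d_j\ge\delta$ for all $j\ne i$, where $0<\delta\le1$, then $d_j^{-m}\le2\delta^{-m}/(1+d_j)$ for $m\ge1$. In that case

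$$
\sum_{j\ne i}d_j^{-m}\le2K\delta^{-m}\qquad(m\ge1). \tag{9}
$$

On the open set where $\lambda_i$ is simple, define the smooth functions

$$
P=u_iu_i^*,\qquad R=\sum_{j\ne i}\frac{u_ju_j^*}{\lambda_j-\lambda_i}=(H-\lambda_i+P)^{-1}-P,
$$

$$
Q=\frac{\operatorname{Tr}R^2}{(NL)^2}=L^{-2}\sum_{j\ne i}d_j^{-2}.
$$

Fix a smooth $\theta:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. Set $\chi=\theta(Q)$ where $\lambda_i$ is simple, and $\chi=0$ elsewhere.

Let $\varepsilon>0$ be small. If $K\le N^\varepsilon$ and $\min_{j\ne i}d_j\ge2N^\varepsilon/L$, then (9) gives $Q\le\frac12$. Lemmas 4 and 5 therefore imply

$$
\mathbb E(1-\chi)\prec L^{-1}. \tag{10}
$$

Put $P_\alpha=\operatorname{Tr}(PB_\alpha)$, so that $X=\sigma^{-1}\sum_\alpha v_\alpha P_\alpha$. For $|t|\le L$, define

$$
F_\alpha=NP_\alpha\,\chi\,\mathrm e^{\mathrm itX}.
$$

The cutoff vanishes near every matrix for which $\lambda_i$ is multiple. Thus $F_\alpha$, extended by zero, is smooth on all of $\mathcal H^2$.

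**Lemma 6.** *Everywhere on $\mathcal H^2$, each partial derivative of $F_\alpha$ of order $n\ge0$ in the coordinates $(h_\gamma,v_\gamma)$ is bounded by $c_nK^{c_n}L^{2n}$, where $c_n$ depends only on $n$.*

*Proof.* It suffices to work where $\lambda_i$ is simple and $Q\le1$. There (9) holds with $\delta=1/L$. Put $R_0=NP$ and $R_m=N^{1-m}R^m$ for $m\ge1$. Call

$$
(R_m)_{xy}\qquad\text{and}\qquad N^{-1/2}(R_mVR_{m'})_{xy}
$$

*blocks*, of weights $m$ and $m+m'$ respectively.

By (9), $R_m=N\sum_j\rho_ju_ju_j^*$ with $\sum_j|\rho_j|\le2KL^m$. Together with (6), this bounds the two blocks by $2K^2L^m$ and $4K^4L^{m+m'}$ respectively.

Let $\partial=\partial/\partial h_\gamma$ and $B=B_\gamma$. First-order perturbation theory gives

$$
\partial\lambda_i=\operatorname{Tr}(PB),\qquad \partial P=-PBR-RBP .
$$

Differentiating $R+P=(H-\lambda_i+P)^{-1}$ then gives

$$
\partial R=PBR^2+R^2BP+\operatorname{Tr}(PB)R^2-RBR .
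$$

Since $PR=RP=0$, it follows that

$$
\partial R_0=-R_0BR_1-R_1BR_0,
$$

$$
\partial R_m=R_0BR_{m+1}+R_{m+1}BR_0+m\operatorname{Tr}(R_0B)R_{m+1}-\sum_{j=1}^mR_jBR_{m+1-j}\qquad(m\ge1).
$$

Recall that $B$ has at most two nonzero entries. An $h$-derivative of a block is therefore a sum of boundedly many products of blocks, with bounded coefficients and total weight larger by one. A $v$-derivative replaces $V$ by $B$, or gives zero, and does not increase the weight.

Now $NP_\alpha=\operatorname{Tr}(R_0B_\alpha)$ is a combination of at most two blocks of weight zero. Also $Q=L^{-2}N^{-1}\sum_x(R_2)_{xx}$ is $L^{-2}$ times an average of blocks of weight two. Finally,

$$
\frac{\partial X}{\partial h_\gamma}=-\sqrt{\frac{\beta}{2N}}\operatorname{Tr}\big[B(R_0VR_1+R_1VR_0)\big],\qquad
\frac{\partial X}{\partial v_\gamma}=\sqrt{\frac{\beta}{2N}}\operatorname{Tr}(BR_0)
$$

are combinations of at most four blocks of weight at most one.

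Hence $|NP_\alpha|\le CK^2$, and all derivatives of order $n\ge1$ of $NP_\alpha$, $Q$ and $X$ are bounded by $c_nK^{c_n}L^n$. The chain and product rules finish the proof, since $n$ derivatives produce at most $n$ factors of $t$. ∎

## 5. Flipping one row

**Lemma 7.** *Let $M$ be a Wigner pair and let $\alpha$ be at an off-diagonal site $\{a,b\}$. Let $\partial_j,\partial_{j'}$ be derivatives in coordinates at that site. Then*

$$
\mathbb E[\partial_j\partial_{j'}F_\alpha]\prec N^{-1/2}L^{10}.
$$

*Proof.* Let $S=I-2E_{aa}$ and $\mathcal S(H,V)=(SHS,SVS)$. The map $\mathcal S$ changes the signs of the coordinates at the $N-1$ sites $\{a,c\}$, $c\ne a$, and fixes all others.

It preserves the eigenvalues and sends $P$ to $SPS$. So it preserves $\chi\,\mathrm e^{\mathrm itX}$ and changes the sign of $P_\alpha$. Thus $F_\alpha\circ\mathcal S=-F_\alpha$. Differentiating twice at the site $\{a,b\}$ introduces two further minus signs, so $\Psi=\partial_j\partial_{j'}F_\alpha$ also satisfies $\Psi\circ\mathcal S=-\Psi$. Consequently

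$$
2\,\mathbb E\Psi(M)=\mathbb E\Psi(M)-\mathbb E\Psi(\mathcal SM).
$$

Pass from $M$ to $\mathcal SM$ by changing the signs at one site at a time. Every intermediate pair is a Wigner pair with the same constants $C_r$. For each of them, Lemma 4 and Lemma 6 with $n=5$ give $[\Psi]_{e,3}\prec L^{10}$ at every site $e$. By (2), each of the $N-1$ steps changes the expectation by $O_\prec(N^{-3/2}L^{10})$. ∎

**Proof of Theorem 1.** Put $\varphi(t)=\mathbb E[\chi\,\mathrm e^{\mathrm itX}]$ for $|t|\le L$. Then

$$
\varphi'(t)=\frac{\mathrm i}{\sigma N}\sum_\alpha\mathbb E[v_\alpha F_\alpha],\qquad\text{and}\qquad \frac1{\sigma N}\le N^{-1/2}.
$$

Lemmas 4 and 6 give $[F_\alpha]_{e,n}\prec L^{2n}$. By (3), the diagonal coordinates contribute $O_\prec(N^{-1/2}L^2)$ to $\varphi'(t)$.

For an off-diagonal coordinate use (5). Since $P$ and $\chi$ depend only on $H$,

$$
\frac{\partial F_\alpha}{\partial v_\alpha}=\frac{\mathrm itN}{\sigma}P_\alpha^2\,\chi\,\mathrm e^{\mathrm itX}.
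$$

The third moments in (5) are $O(N^{-3/2})$, so Lemma 7 yields

$$
\mathbb E[v_\alpha F_\alpha]=\mathrm it\,\sigma N\,\mathbb E\big[P_\alpha^2\,\chi\,\mathrm e^{\mathrm itX}\big]+O_\prec(N^{-2}L^{10}).
$$

Moreover, $\sum_\alpha P_\alpha^2=\operatorname{Tr}P^2=1$. The diagonal part of this sum is $\sum_a|u_i(a)|^4\le K/N$. Summing over $\alpha$ and using $N^{-1/2}L^{10}=L^{-2}$, we obtain

$$
\varphi'(t)=-t\varphi(t)+O_\prec(L^{-2}),\qquad |t|\le L .
$$

Multiplying by $\mathrm e^{t^2/2}$ and integrating gives

$$
\big|\varphi(t)-\varphi(0)\,\mathrm e^{-t^2/2}\big|\prec|t|\,L^{-2},\qquad |t|\le L .
$$

By (10), $\varphi(0)=\mathbb E\chi=1+O_\prec(L^{-1})$. The function $\varphi/\varphi(0)$ is the characteristic function of $X$ under the probability measure $\chi\,d\mathbb P/\mathbb E\chi$. Again by (10), this measure is within $O_\prec(L^{-1})$ of $\mathbb P$ in total variation. Inequality (C) now gives

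$$
\sup_x\big|\mathbb P(X\le x)-\mathbb P(Z\le x)\big|\prec L^{-1}=N^{-1/24}. \tag{11}
$$

It remains to treat moments. Let $f(x)$ be $x^n$ or $|x|^n$. Let $f_\varepsilon$ be the continuous function that equals $f$ on $[-N^\varepsilon,N^\varepsilon]$ and is constant on each remaining half-line.

Since $|X|\le K\prec1$, replacing $f$ by $f_\varepsilon$ changes $\mathbb Ef(X)$ by $O(N^{-1})$. The same holds for $Z$. The total variation of $f_\varepsilon$ is at most $2N^{n\varepsilon}$, so integration by parts and (11) give

$$
|\mathbb Ef(X)-\mathbb Ef(Z)|\prec N^{n\varepsilon-1/24}.
$$

As $\varepsilon>0$ is arbitrary, the theorem follows. ∎
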